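\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Deg}{Deg}

\title{Bloch points and skyrmions in nonlocal micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop a regularity theory for $\Sp$-valued minimizers of nonlocal energies with symmetric and antisymmetric exchange. The constants depend neither on the range nor on the order of the interaction, and the kernels may be integrable. In three dimensions and for short-range interactions, minimizers are continuous outside a locally bounded number of microscopic cores, and around each core they are close to a hedgehog of degree $\pm1$ at all intermediate scales. For minimizing $s$-harmonic maps with $s$ near one, every tangent map at a singular point is exactly $x/|x|$ up to an orthogonal transformation. In the plane, we construct continuous chiral skyrmions of degree $\pm1$ that are locally minimizing in $L^2$ and, as the range vanishes, cannot be unwound below the energy $4\pi$. We also prove that minimizers exist in bounded bodies without any compactness assumption on the kernel.
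\end{abstract}

\subjclass{49N60; 58E20; 35R09; 82D40}
\keywords{Nonlocal energies, harmonic maps, partial regularity, Dzyaloshinskii--Moriya interaction, Bloch points, magnetic skyrmions}
\maketitle

\section{Introduction and motivation}

We study the minimizers of the nonlocal micromagnetic energies
\begin{equation}\label{eq:Eeps}
\E_\ep(m):=\F_\ep(m)+\mathcal H_\ep(m)+\int_\Omega W(m)\de x,
\end{equation}
whose symmetric and antisymmetric exchange terms are
\begin{align*}
\F_\ep(m)&:=\iint_{\Omega\times\Omega}\rho_\ep(x-y)\frac{|m(x)-m(y)|^2}{|x-y|^2}\de x\de y,\\
\mathcal H_\ep(m)&:=\iint_{\Omega\times\Omega}\nu_\ep(x-y)\cdot\frac{m(x)\times m(y)}{|x-y|}\de x\de y .
\end{align*}
Here $\Omega\subseteq\R^n$ is open, $n\in\{2,3\}$, and $m:\Omega\to\Sp$ is the magnetization. The potential $W\in C^2(\Sp)$ collects the anisotropy and Zeeman energies. The kernels concentrate at the origin as $\ep\to0$.

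Davoli, Di Fratta and Giorgio \cite{DDG}, building on \cite{BBM,Po1,Po2}, proved that $\F_\ep+\mathcal H_\ep$ $\Gamma$-converges in $L^2$ to a Dirichlet energy with a Dzyaloshinskii--Moriya term. With skyrmions in mind, they raised the questions of the existence of minimizers and of their qualitative behavior. Convergence in $L^2$ says nothing about continuity, degree or defects. Our aim is to show that, at positive $\ep$, the nonlocal model already has both kinds of topological structure found in the local theory.

\subsection{Outline}
After describing the background, we state our results in Section~\ref{sec:main}. Section~\ref{sec:ex} proves existence. Section~\ref{sec:reg} contains the regularity theorem on which the rest relies. Sections~\ref{sec:bloch} and~\ref{sec:frac} describe the singularities, and Section~\ref{sec:sk} constructs skyrmions.

\subsection{Physics context: Bloch points and skyrmions}
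A \emph{Bloch point} is a point defect around which the magnetization covers the sphere. For the Dirichlet energy in three dimensions, minimizers have isolated singularities by the theorem of Schoen and Uhlenbeck \cite{SU}. By the theorem of Brezis, Coron and Lieb \cite{BCL}, each of them is modeled on $x/|x|$. These are precisely the places where the gradient expansion behind the local theory is unjustified, so it is natural to ask whether the picture survives in the nonlocal model.

A \emph{chiral skyrmion} is a localized planar configuration of nonzero degree, stabilized by antisymmetric exchange. Melcher \cite{Me} obtained skyrmions by minimizing the local energy at fixed degree. This is meaningful because the degree is continuous in $H^1$.

\subsection{The Heisenberg setting: an energy space without topology}
The exchange kernel $\rho_\ep(z)/|z|^2$ may well be integrable, as it is in the example given in \cite{DDG}. On a bounded body the energy is then bounded and continuous on all of $L^2(\Omega;\Sp)$. Energy bounds give no compactness, and the degree can be changed at an arbitrarily small cost. Moreover, every measurable map with values $\pm e_3$ is a critical point of $\F_\ep$. Regularity and topology must therefore come from minimality. For a general kernel we have no scaling, no monotonicity formula and no Sobolev inequality to work with.

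\subsection{State of the art and contributions of the present work}
Di Fratta, Giorgio and Lombardini \cite{DGL} proved existence of minimizers, including the magnetostatic energy, for singular kernels that provide compactness in $L^2$.

Regularity of sphere-valued minimizers has been studied for kernels of fractional order. Millot, Pegon and Schikorra \cite{MPS} proved partial regularity of $s$-harmonic maps. For $s=1/2$, Millot and Pegon \cite{MP} improved the bound on the singular set and classified the minimizing tangent maps from $\R^2$ to $\mathbb S^1$. Badran and Cozzi \cite{BC} obtained small-energy regularity uniformly as $s\to1$. Kim, Nowak and Sire \cite{KNS} treated kernels comparable to a fixed fractional one, assuming small energy on all sub-balls.

The closest work on the short-range limit is by Canevari and Taylor \cite{CT}. They prove uniform H\"older estimates for a liquid crystal model, and uniform convergence off a closed set of zero length. Their kernel is a rescaled $W^{1,1}$ function with moment bounds, and a uniformly convex entropy takes the place of the constraint $|m|=1$.

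Our regularity theorem needs smallness at one scale only. It holds with the same constants for all radially nonincreasing kernels, and it covers many anisotropic ones. It leads to our main result, Theorem~\ref{thm:bloch}, a nonlocal counterpart of the Schoen--Uhlenbeck and Brezis--Coron--Lieb theorems. We know of no earlier result on the singularities of minimizers of \eqref{eq:Eeps} for general kernels, or on skyrmions for this energy.

Several tools are borrowed. We use the averaged projections of Hardt, Kinderlehrer and Lin \cite{HKL}, hole-filling as in \cite{GG}, and De Giorgi's truncations. Measuring scales by means of the kernel is an idea from the linear theory of Kassmann and Mimica \cite{KM}; see also \cite{JKW}. Degrees are defined by averaging as in \cite{BN}, with the weight suggested by Hersch's argument \cite{He}.

We do not treat the magnetostatic energy or regularity at the boundary. For general kernels we do not describe the interior of the core of a Bloch point.

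\subsection*{Notation}
We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $\fint$ for averages, and $\tau_zu:=u(\cdot+z)$. Maps are identified with their precise representatives. Continuity on a set means continuity in a neighborhood of it. Maps $m:\Omega\to\Sp$ are extended to $\R^n$ by a constant unit vector.

\section{Statement of main results}\label{sec:main}

Some statements concern a single pair of kernels. For an even $J:\R^n\to[0,\infty)$ and an odd $D:\R^n\to\R^3$ with $|D|^2/J\in L^1(\R^n)$, we set
\[
\E(m):=\iint_{\Omega\times\Omega}\Big[J(x-y)|m(x)-m(y)|^2+D(x-y)\cdot\big(m(x)\times m(y)\big)\Big]\de x\de y+\int_\Omega W(m)\de x.
\]
Thus $\E_\ep$ corresponds to $J_\ep:=\rho_\ep/|z|^2$ and $D_\ep:=\nu_\ep/|z|$.

For a ball $B\Subset\Omega$, let $\E(m;B)$ be obtained by keeping the pairs $(x,y)$ with at least one point in $B$, and integrating $W$ over $B$. We call $m$ \emph{minimizing in $B$} if $\E(m;B)$ is finite and $\E(m;B)\le\E(v;B)$ for all $\Sp$-valued $v$ with $v=m$ outside $B$. Every $L^2$-local minimizer is minimizing in small balls.

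\subsection*{The exchange kernels}
Our first two hypotheses are among those of \cite{DDG}, except for evenness, which is no restriction.
\begin{itemize}
\item[(H1)] $\rho_\ep\ge0$ is even, $\int\rho_\ep=1$, and $\int_{|z|>t}\rho_\ep\to0$ as $\ep\to0$ for every $t>0$.
\item[(H2)] $\nu_\ep$ is odd and $|\nu_\ep|\le C_0\rho_\ep$.
\end{itemize}
For regularity we also require nondegeneracy at each scale.
\begin{itemize}
\item[(K)] $J$ is nonzero and has a radially nonincreasing majorant $J^+$ such that
\[
\kappa(r):=\int_{\R^n}J^+(z)\min\Big\{1,\frac{|z|^2}{r^2}\Big\}\de z
\]
is finite and
\[
\psi(\xi):=\int_{\R^n}J(z)\big(1-\cos(\xi\cdot z)\big)\de z\ \ge\ \frac1\Lambda\,\kappa\Big(\frac1{|\xi|}\Big)\qquad\text{for all }\xi\ne0 .
\]
\end{itemize}
For a family $(J_\ep)$, the constant $\Lambda$ is required to be independent of $\ep$.

\begin{remark}[Examples of kernels]
Every radially nonincreasing $J$ with finite $\kappa$ satisfies (K) with $J^+=J$ and a dimensional $\Lambda$. Indeed, for $n\ge2$ the spherical mean of $1-\cos(\xi\cdot z)$ is comparable to $\min\{1,|\xi|^2|z|^2\}$. This covers Gaussian, Yukawa, logarithmic-order and fractional kernels, all their mixtures, and the example in \cite{DDG}.

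Condition (K) also holds for $\rho_\ep=\ep^{-n}\rho(\cdot/\ep)$ whenever $\rho/|z|^2$ has an integrable, radially nonincreasing majorant with finite second moment. Indeed, (K) is scale invariant, and for $\ep=1$ both sides are comparable to $\min\{1,|\xi|^2\}$. For $n=3$ this includes every bounded, compactly supported $\rho$.
\end{remark}

Existence does not require (K).

\begin{theorem}[Existence of minimizers]\label{thm:ex}
Assume \textup{(H1)--(H2)}, let $\Omega$ be bounded, and fix any $\ep>0$. Let $\Omega_0\subseteq\Omega$ be measurable, possibly empty, and let $g:\Omega\to\Sp$ have finite energy. Then $\E_\ep$ attains its minimum among the maps $m:\Omega\to\Sp$ with $m=g$ on $\Omega_0$.
\end{theorem}

The size of the lower-order terms in a ball $B\Subset\Omega$ is measured by
\begin{equation}\label{eq:b}
b:=\int_{\R^n}\frac{|D|^2}{J}\de z+\|W\|_{C^2}+\int_{|z|>\dist(B,\partial\Omega)}J\de z .
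\end{equation}
We keep the same $b$ for all sub-balls of $B$. For bounded $u$ and $c\in\R^3$, define
\begin{equation}\label{eq:Y}
T_u(x,r):=\int_r^\infty\Big(\fint_{B_t(x)}|u|^2\Big)|\kappa'(t)|\de t,\qquad
Y(x,r;c):=\frac{T_{m-c}(x,r)+b}{\kappa(r)} .
\end{equation}
Since $\int_r^\infty|\kappa'|=\kappa(r)$, the \emph{excess} $Y$ is a weighted mean of $|m-c|^2$, plus $b/\kappa(r)$.

\begin{theorem}[Regularity at small excess]\label{thm:reg}
Assume \textup{(K)}. There are $\delta_*,\alpha,C>0$, depending only on $n$ and $\Lambda$, with the following property. Let $m$ be minimizing in $B_{9r}(x_0)$ and let $Y:=Y(x_0,r;c)\le\delta_*$. Then $m$ is continuous in $B_r(x_0)$, and for $x,y\in B_r(x_0)$,
\begin{equation}\label{eq:reg}
|m(x)-c|\le C\sqrt Y,\qquad |m(x)-m(y)|\le C\sqrt Y\,\omega_r(|x-y|),
\end{equation}
where $\omega_r(t):=(\kappa(r)/\kappa(t))^\alpha$.
\end{theorem}

If $J^+$ is integrable, then $\omega_r(0+)>0$, and continuity is an additional assertion. Under (H1) and (K),
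\begin{equation}\label{eq:kappaeps}
t^{-2}\int_{B_t}\rho_\ep\le\kappa_\ep(t)\le\tfrac12\Lambda t^{-2},
\end{equation}
so \eqref{eq:reg} becomes a H\"older estimate as $\ep\to0$.

A \emph{hedgehog centered at $a\in\R^3$} is a map $x\mapsto P(x-a)/|P(x-a)|$, where the matrix $P$ has singular values in $[1,\sqrt\Lambda]$. It is \emph{round} if $P$ can be taken orthogonal. Our main result has no smallness or energy assumption on $m$.

\begin{theorem}[Structure of minimizers]\label{thm:bloch}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(K)}, and fix $R>0$ and $\theta\in(0,1)$. There are $r_*,\ep_*,C>0$ and radii $\ell_\ep\to0$ with the following property. Let $\ep<\ep_*$, let $B_{2R}(x_0)\subseteq\Omega$, and let $m$ be minimizing for $\E_\ep$ in $B_R(x_0)$. Then one of the following holds.
\begin{enumerate}
\item[(i)] \textsc{(Regular point)} The map $m$ is continuous on $B_{r_*}(x_0)$, and $|m(x)-m(y)|\le C\omega_{r_*}(|x-y|)$ there.
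\item[(ii)] \textsc{(Bloch point)} We have $n=3$, and there is $a\in B_{3r_*}(x_0)$ such that, for every $r\in(\ell_\ep,2r_*]$, the map $m$ is continuous on the shell $\{r\le|x-a|\le2r\}$. On this shell,
\[
|m-\phi_r|\le\theta,\qquad |m(x)-m(y)|\le C\omega_r(|x-y|),
\]
where $\phi_r$ is a hedgehog centered at $a$. It is round if the kernel is radial.
\end{enumerate}
One can take $\ell_\ep=C\ep$ if $\rho_\ep=\ep^{-n}\rho(\cdot/\ep)$, and $\ell_\ep=0$ if $\rho_\ep=c_n\ep|z|^{\ep-n}\chi_{B_1}$.
\end{theorem}

\begin{remark}[Consequences]
For $n=2$, all such minimizers are continuous. For $n=3$, the shells in (ii) cover $B_{r_*}(x_0)$ except for the core $\overline{B_{\ell_\ep}(a)}$. The degree around the core is $\pm1$, so it contains a true discontinuity, however smooth the kernel is. By covering, the number of cores needed in a compact set is bounded independently of $\ep$ and $m$. By \eqref{eq:kappaeps} and the Arzel\`a--Ascoli argument, any sequence of minimizers with $\ep\to0$ has a subsequence converging locally uniformly away from a locally finite set.

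Alternative (ii) does occur. Take radial kernels, $\nu_\ep=0$, $W=0$ and $\Omega=B_2$, and prescribe $x/|x|$ outside $B_1$. By \cite{Po2,BCL} the minimizers converge to $x/|x|$, which excludes (i) at the origin for small $\ep$.
\end{remark}

For fractional kernels of order near two, the singularities can be identified exactly. A \emph{minimizing $s$-harmonic map} in an open set $U\subseteq\R^3$ is a map $m:\R^3\to\Sp$ that minimizes the energy with $J=|z|^{-3-2s}$, $D=0$, $W=0$ under perturbations compactly supported in $U$. Its \emph{tangent maps} at $a$ are the $L^2_{\rm loc}$ limits of $m(a+r_j\,\cdot)$ with $r_j\to0$.

\begin{theorem}[A fractional Brezis--Coron--Lieb theorem]\label{thm:frac}
There is $s_0<1$ such that, for $s\in(s_0,1)$, the singular points of a minimizing $s$-harmonic map from $U\subseteq\R^3$ to $\Sp$ are isolated, and every tangent map at a singular point equals $Ox/|x|$ for some $O\in O(3)$.
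\end{theorem}

\subsection*{The planar problem}
Let $\Omega=\R^2$ and $W(m)=h|m-e_3|^2$. We consider maps with $u:=m-e_3\in L^2(\R^2;\R^3)$, and we write $\mathcal H_\ep$ with $u(x)\times u(y)$ in place of $m(x)\times m(y)$. The integral then converges absolutely when $\F_\ep(m)<\infty$; otherwise we set $\E_\ep(m)=\infty$. This does not alter energy differences under compactly supported perturbations. We assume that
\begin{equation}\label{eq:skhyp}
J_\ep\text{ is radially nonincreasing},\qquad \int\nu_\ep(z)\frac{z_i}{|z|}\de z\to\gamma e_i\quad(i=1,2),\qquad\gamma\neq0,\qquad h\ge C_0^2 .
\end{equation}
The corresponding local energy is
\[
\E_0(m):=\int_{\R^2}\Big(\tfrac12|\nabla u|^2+\gamma\,u\cdot\curl u+h|u|^2\Big)\de x .
\]
Let $E_*$ be its infimum over the continuous maps of nonzero degree with $u\in H^1$ and $u\to0$ at infinity. As in \cite{Me}, one has $E_*<4\pi$.

\begin{theorem}[Nonlocal skyrmions]\label{thm:sk}
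Assume \textup{(H1)--(H2)} and \eqref{eq:skhyp}. For all small $\ep$ there is a continuous map $m_\ep:\R^2\to\Sp$, tending to $e_3$ at infinity and of degree $\pm1$, with the following properties.
\begin{enumerate}
\item[(i)] \textsc{(Stability)} $\E_\ep(m_\ep)\le\E_\ep(v)$ for all $\Sp$-valued $v$ with $\|v-m_\ep\|_{L^2}<d$, where $d>0$ does not depend on $\ep$.
\item[(ii)] \textsc{(Energy barrier)} For each $\lambda<4\pi$ and all small $\ep$, every $L^2$-continuous path of $\Sp$-valued maps from $m_\ep$ to $e_3$ contains a map with $\E_\ep>\lambda$.
\item[(iii)] \textsc{(Convergence)} $\E_\ep(m_\ep)\to E_*$. Up to translations and subsequences, $m_\ep$ converges locally uniformly to a minimizer for $E_*$.
\end{enumerate}
\end{theorem}

\section{Existence without compactness (proof of Theorem~\ref{thm:ex})}\label{sec:ex}

We drop the index $\ep$ and distinguish two cases.

\medskip\noindent\textsc{Case 1: $J\notin L^1$.}
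By the Riemann--Lebesgue lemma, $\liminf_{|\xi|\to\infty}\psi(\xi)\ge\int_{|z|>t}J$ for every $t>0$. Hence $\psi\to\infty$. Young's inequality shows that the symmetric exchange energy is bounded along a minimizing sequence $(m_j)$. For $\chi\in C_c^\infty(\Omega)$, the integrals $\int\psi\,|\widehat{\chi m_j}|^2$ are therefore bounded, and $(\chi m_j)$ is precompact in $L^2$. A subsequence of $(m_j)$ thus converges almost everywhere. The exchange integrand is bounded below by the integrable function $-|D|^2/(4J)$, so Fatou's lemma shows that the limit is a minimizer.

\medskip\noindent\textsc{Case 2: $J\in L^1$.}
Then $D\in L^1$, and up to an additive constant $\E(m)=\mathcal Q(m)+\int_\Omega W(m)$, where
\[
\mathcal Q(w):=\iint_{\Omega\times\Omega}\big[-2J(x-y)\,w(x)\cdot w(y)+D(x-y)\cdot(w(x)\times w(y))\big]\de x\de y .
\]
This is the quadratic form of a compact operator on $L^2(\Omega;\R^3)$. Let $\mathcal Y$ be the compact convex set of Young measures $\mu=(\mu_x)$ on $\Sp$ with $\mu_x=\delta_{g(x)}$ on $\Omega_0$. The admissible maps are dense in $\mathcal Y$, and the energy extends continuously as
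\[
\bar\E(\mu):=\mathcal Q(\bar\mu)+\int_\Omega\langle\mu_x,W\rangle\de x,
\]
where $\bar\mu(x)$ is the barycenter of $\mu_x$.

Suppose that $\mu_x$ fails to be a Dirac mass on a set of positive measure. By countability, there are two spherical caps $U_1,U_2$, with diameters at most $\frac1{100}\dist(U_1,U_2)$, and $t>0$, such that $\mu_x(U_1),\mu_x(U_2)\ge t$ on a set $S$ of positive measure. We may take the diameter of $S$ as small as we wish. Put
\[
\sigma_x:=t\chi_S(x)\Big(\frac{\mu_x|_{U_1}}{\mu_x(U_1)}-\frac{\mu_x|_{U_2}}{\mu_x(U_2)}\Big),\qquad w:=\bar\sigma .
\]
Then $\mu\pm\sigma\in\mathcal Y$, and $w(x)\cdot w(y)\ge\frac12|w(x)||w(y)|>0$ on $S\times S$. Since $|D(z)|\le C_0|z|J(z)$, for $S$ of small diameter we obtain
\begin{equation}\label{eq:split}
\bar\E(\mu+\sigma)+\bar\E(\mu-\sigma)-2\bar\E(\mu)=2\mathcal Q(w)\le-\iint_{S\times S}J(x-y)|w(x)||w(y)|\de x\de y\le0 .
\end{equation}
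Now let $\mu$ be an extreme point of the closed convex hull of the compact set of minimizers of $\bar\E$. By Milman's theorem, $\mu$ is itself a minimizer. If it were not Dirac almost everywhere, \eqref{eq:split} would make it the midpoint of two distinct minimizers. Hence $\mu$ comes from an admissible map, which minimizes $\E$. \qed

\section{Regularity at small excess (proof of Theorem~\ref{thm:reg})}\label{sec:reg}

In this section constants depend only on $n$ and $\Lambda$, unless stated otherwise. We set
\[
G(u)(x):=\int J(z)|u(x+z)-u(x)|^2\de z,\qquad Lu(x):=\frac12\int J(z)\big(2u(x)-u(x+z)-u(x-z)\big)\de z .
\]
Let $\F(u;S)$ be the integral of $J(x-y)|u(x)-u(y)|^2$ over the pairs in $\R^n\times\R^n$ with at least one point in $S$. Then $\int_SG(u)\le\F(u;S)\le2\int_SG(u)$.

\subsection{Preliminaries}
The function $\kappa$ decreases strictly to zero, $t^2\kappa(t)$ is nondecreasing, and
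\[
|\kappa'(t)|=2t^{-3}I(t),\qquad I(t):=\int_{B_t}|z|^2J^+(z)\de z .
\]
In particular $|\kappa'(t)|\le8|\kappa'(2t)|$. Comparing averages over $B_t(x)$ and $B_{2t}(x_0)$, we get
\begin{equation}\label{eq:center}
T_u(x,r)\le CT_u(x_0,r)\qquad\text{if }|x-x_0|\le r .
\end{equation}
Write $J_t(z):=J(z)\min\{1,|z|^2/t^2\}$. Condition (K) gives $\int J_t\ge\kappa(t)/(2\Lambda)$. We also have
\begin{equation}\label{eq:tail}
\int_{B_{2t}(x_0)}J_t*|u|^2\le Ct^n\,T_u(x_0,t).
\end{equation}
To see this, take $x_0=0$ and put $t_y:=\max\{t,|y|\}$. Restricting the integral defining $T_u(0,t)$ to radii in $(6t_y,12t_y)$ shows that it gives $|u(y)|^2$ a weight of at least $cI(6t_y)t_y^{-n-2}$. The weight on the left of \eqref{eq:tail} is at most $I(6t)t^{-2}$ if $|y|\le4t$. For $|y|>4t$ it is at most $Ct^nJ^+(y/2)\le Ct^nI(|y|)|y|^{-n-2}$.

Next we recall the projections of \cite{HKL}. For $a\in\R^3$ with $|a|<1/2$, let $\Pi_a$ project $\R^3\setminus\{a\}$ onto $\Sp$ along rays from $a$. It fixes $\Sp$, and $|\Pi_ap-\Pi_aq|\le C|p-q|/|p-a|$. The integral of $|p-a|^{-2}$ over $a$ is bounded uniformly in $p$. Thus, for any $v:\R^n\to\R^3$ and any measurable $S$, there is $a$ such that
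\begin{equation}\label{eq:proj}
\F(\Pi_a v;S)\le C\F(v;S).
\end{equation}

\begin{lemma}\label{lem:min}
Let $m$ be minimizing in $B$, let $B'\subseteq B$ be a ball, and let $v=m$ outside $B'$. Then, for $0<\vartheta<1$,
\begin{align}
(1-\vartheta)\F(m;B')&\le(1+\vartheta)\F(v;B')+C\vartheta^{-1}b|B'|&&\text{if $v$ is $\Sp$-valued},\label{eq:almost}\\
\F(m;B')&\le C\F(v;B')+Cb|B'|&&\text{if $v$ is $\R^3$-valued}.\label{eq:quasi}
\end{align}
Moreover, for all $\varphi\in C_c^\infty(B;\R^3)$,
\begin{equation}\label{eq:EL}
\Big|\int m\cdot L\varphi\Big|\le C\int|\varphi|\,(G(m)+b).
\end{equation}
\end{lemma}

\begin{proof}
We have $|D\cdot(v(x)\times v(y))|\le\vartheta J|v(x)-v(y)|^2+|D|^2/(4\vartheta J)$. The potential and the pairs leaving $\Omega$ contribute at most $Cb|B'|$. This gives \eqref{eq:almost}, and \eqref{eq:quasi} follows from \eqref{eq:proj}.

For \eqref{eq:EL}, differentiate the energy along $(m+t\varphi)/|m+t\varphi|$, whose velocity is $\zeta=\varphi-(\varphi\cdot m)m$. The potential and the pairs leaving $\Omega$ contribute at most $Cb\int|\varphi|$, so we may integrate over $\R^n\times\R^n$. Since $|m|=1$, the symmetric term gives $4\int m\cdot L\varphi-2\int(\varphi\cdot m)G(m)$. For the antisymmetric term we use
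\[
\zeta(x)\times m(y)+m(x)\times\zeta(y)=(\zeta(x)+\zeta(y))\times(m(y)-m(x))+(\zeta\times m)(x)-(\zeta\times m)(y).
\]
The last difference integrates to zero for each fixed $x-y$. The rest contributes at most $C\int|\varphi|\sqrt{b\,G(m)}$.
\end{proof}

\subsection{Passing to smaller scales}
The point of the next lemma is that the loss in \eqref{eq:A2} depends on $\kappa(t)/\kappa(r)$ and not on $r/t$. This is what allows kernels of arbitrarily low order.

\begin{lemma}\label{lem:A}
Let $u$ be bounded, $G(u)\in L^1(B_{8r}(x_0))$, $\beta\ge0$ and $Q\ge1$. Suppose that
\begin{equation}\label{eq:star}
\int_BG(u)\le Q\int_BG((1-\varphi)u)+Q\beta|B|
\end{equation}
for every ball $B\subseteq B_{8r}(x_0)$ and every Lipschitz $\varphi:\R^n\to[0,1]$ vanishing outside $B$. Put $T:=T_u+\beta$. There are $C,p$, depending only on $n,\Lambda,Q$, such that for $x\in B_r(x_0)$ and $0<|z|\le t\le r$,
\begin{gather}
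\fint_{B_t(x)}G(u)+\kappa(t)\fint_{B_t(x)}|u|^2\le CT(x,t),\label{eq:A1}\\
T(x,t)\le C\Big(\frac{\kappa(t)}{\kappa(r)}\Big)^pT(x_0,r),\label{eq:A2}\\
\fint_{B_t(x)}|\tau_zu-u|^2\le C\,\frac{T(x,t)}{\kappa(|z|)}.\label{eq:A3}
\end{gather}
\end{lemma}

\begin{proof}
If $0\le\chi\le1$ has Lipschitz constant at most $N/t$ with $N\ge1$, then
\begin{equation}\label{eq:product}
G(\chi u)\le2\chi^2G(u)+2N^2J_t*|u|^2 .
\end{equation}
Let $t\le t_1<t_2\le2t$ and $f(t'):=\int_{B_{t'}(x)}G(u)$. Use \eqref{eq:star} with a cutoff between $B_{t_1}(x)$ and $B_{t_2}(x)$. By \eqref{eq:product} and \eqref{eq:tail},
\[
f(t_1)\le\Big(1-\frac1{2Q}\Big)f(t_2)+C\frac{t^{n+2}}{(t_2-t_1)^2}T(x,t).
\]
The standard iteration lemma \cite{GG} gives $f(t)\le Ct^nT(x,t)$. Also,
\[
\frac{\kappa(t)}{2\Lambda}|u|^2\le|u|^2\int J_t\le2G(u)+2J_t*|u|^2 .
\]
Averaging this over $B_t(x)$ completes the proof of \eqref{eq:A1}.

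By \eqref{eq:A1},
\[
-\partial_tT(x,t)=|\kappa'(t)|\fint_{B_t(x)}|u|^2\le p\,\frac{|\kappa'(t)|}{\kappa(t)}\,T(x,t).
\]
Hence $\kappa(t)^{-p}T(x,t)$ is nondecreasing on $(0,r]$, and \eqref{eq:center} gives \eqref{eq:A2}.

The monotonicity of $\kappa(t)$ and of $t^2\kappa(t)$ gives
\[
\kappa(|z|)\,|e^{i\xi\cdot z}-1|^2\le4\kappa(1/|\xi|)\le4\Lambda\psi(\xi).
\]
Let $\chi$ be a cutoff between $B_{2t}(x)$ and $B_{3t}(x)$. By Plancherel's theorem,
\[
\kappa(|z|)\int_{B_t(x)}|\tau_zu-u|^2\le C\int_{\R^n}G(\chi u)\le C\int_{B_{3t}(x)}G(\chi u).
\]
The bound on $f$ also applies at radius $3t$, since $B_{6t}(x)\subseteq B_{8r}(x_0)$. Together with \eqref{eq:product} and \eqref{eq:tail}, it bounds the right side by $Ct^nT(x,t)$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $v$ be smooth and bounded, with bounded derivatives. If $|Lv|\le F$ in $B_{8r}(x_0)$, then
\[
|v(x_0)|^2\le C\frac{T_v(x_0,r)}{\kappa(r)}+C\frac{F^2}{\kappa(r)^2}.
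\]
\end{lemma}

\begin{proof}
We may take $v$ scalar and estimate $v(x_0)$ from above. For $|\xi|=1/(8r)$, the function $q:=\cos(\xi\cdot(x-x_0))$ satisfies $Lq=\psi(\xi)q\ge c\kappa(r)$ in $B_{8r}(x_0)$. After subtracting $CFq/\kappa(r)$ from $v$, we may assume that $Lv\le0$ in this ball.

Let $g=(v-k)_+$, and let $B,\varphi$ be as in \eqref{eq:star}. The function $w:=\varphi g\ge0$ vanishes where $v\le k$. Therefore
\[
\iint J(x-y)(g(x)-g(y))(w(x)-w(y))\de x\de y\le2\int w\,Lv\le0 .
\]
Hence $\F(g;B)\le\F(g-w;B)$, and Lemma~\ref{lem:A} applies to $g$ with $Q=2$ and $\beta=0$.

Put $X(g,r):=T_g(x_0,r)/\kappa(r)$, and let $K>4$ be a constant to be fixed. If $\kappa(0+)\le K\kappa(r)$, then \eqref{eq:A1}--\eqref{eq:A2} with $t\to0$ give
\begin{equation}\label{eq:stop}
g(x_0)^2\le CK^pX(g,r).
\end{equation}
Otherwise, define $r''<r'<r$ by $\kappa(r')=4\kappa(r)$ and $\kappa(r'')=K\kappa(r)$. The same estimates give
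\[
\bar g(x):=\fint_{B_{r''}(x)}g\le\lambda:=\big(CK^pX(g,r)\big)^{1/2}\qquad\text{for }x\in B_r(x_0).
\]
Thus $g':=(g-\lambda)_+\le|g-\bar g|$ in $B_r(x_0)$. By \eqref{eq:A3} and \eqref{eq:A2},
\[
\fint_{B_t(x_0)}(g')^2\le \frac CK\,X(g,r)\qquad\text{for }r'\le t\le r .
\]
For $t>r$ we use $g'\le g$. Fixing $K$ large, we obtain
\[
X(g',r')\le\Big(\frac14+\frac CK\Big)X(g,r)\le\frac12X(g,r).
\]
Iterate this step, starting from $g=v_+$. The increments $\lambda$ have sum at most $CX(v_+,r)^{1/2}$. If the iteration stops, we conclude by \eqref{eq:stop}. If it does not, the radii tend to zero, and \eqref{eq:A1} shows that $v(x_0)$ is at most the sum of the increments.
\end{proof}

\subsection{Decay of the excess}
If $m$ is minimizing in $B_{8r}(x_0)$, then by \eqref{eq:quasi} Lemma~\ref{lem:A} applies to $u=m-c$ for every $c\in\R^3$, with $\beta=b$ and a universal $Q$.

\begin{lemma}\label{lem:C}
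There are $\delta_0>0$ and $1<K<K'$ with the following property. Let $m$ be minimizing in $B_{8r}(x_0)$, let $Y:=Y(x_0,r;c)\le\delta_0$, and suppose that $\kappa(0+)>K'\kappa(r)$. Define $r'$ by $\kappa(r')=K\kappa(r)$. Then there is $c'$ such that $|c'-c|^2\le CY$ and $Y(x_0,r';c')\le Y/2$.
\end{lemma}

\begin{proof}
Take $x_0=0$. For constants $81\le K_1<K_2<K_3<K_4$ to be chosen, define $r_i$ by $\kappa(r_i)=K_i\kappa(r)$. Note that $r_1\le r/9$. Until the $K_i$ are fixed, $C$ does not depend on them. Let $M$ be a standard mollification of $m$ at scale $r_4$. By \eqref{eq:EL}, \eqref{eq:A1} and \eqref{eq:A2},
\begin{equation}\label{eq:LM}
|LM|\le CK_4^p\kappa(r)Y\qquad\text{in }B_r .
\end{equation}

Fix $|z|\le r_2$. For $r_1\le t\le r$, estimates \eqref{eq:A2}--\eqref{eq:A3} give $\fint_{B_t}|\tau_zm-m|^2\le CK_1^pY/K_2$. By \eqref{eq:center}, $T_{\tau_zm-m}(0,r)\le C\kappa(r)Y$. Jensen's inequality and \eqref{eq:center} then yield
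\[
\frac{T_{\tau_zM-M}(0,r_1)}{\kappa(r_1)}\le C\,\frac{T_{\tau_zm-m}(0,r_1)}{\kappa(r_1)}\le C\Big(\frac1{K_1}+\frac{K_1^p}{K_2}\Big)Y .
\]
We apply Lemma~\ref{lem:B} to $\tau_zM-M$ at radius $r_1$. Using \eqref{eq:LM}, we get
\[
|M(z)-M(0)|^2\le C\Big(\frac1{K_1}+\frac{K_1^p}{K_2}+K_4^{2p}Y\Big)Y .
\]
For $r_3\le t\le r_2$, estimates \eqref{eq:A2}--\eqref{eq:A3} also give $\fint_{B_t}|m-M|^2\le CK_3^pY/K_4$. With $c':=M(0)$, it follows that for these $t$,
\begin{equation}\label{eq:flat}
\fint_{B_t}|m-c'|^2\le\vartheta Y,\qquad\vartheta:=C\Big(\frac1{K_1}+\frac{K_1^p}{K_2}+\frac{K_3^p}{K_4}+K_4^{2p}\delta_0\Big).
\end{equation}

Suppose that $\vartheta\le1$. Comparing \eqref{eq:flat} with \eqref{eq:A1}--\eqref{eq:A2} at $t=r_2$ gives $|c-c'|^2\le CK_2^pY$. Hence $T_{m-c'}(0,r_2)+b\le CK_2^{p+1}\kappa(r)Y$, and
\[
Y(0,r_3;c')\le\Big(\vartheta+C\frac{K_2^{p+1}}{K_3}\Big)Y .
\]
Choose $K_1,K_2,K_3,K_4$ large, in this order, and then $\delta_0$ small. The factor is then at most $1/2$. Take $K=K_3$ and $K'=K_4$.
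\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\textsc{Step 1. The estimates.}
By \eqref{eq:center}, $Y(x,r;c)\le CY\le\delta_0$ for every $x\in B_r(x_0)$. Iterate Lemma~\ref{lem:C} at $x$ for as long as possible. This gives $r_j$ and $c_j$ with
\[
\kappa(r_j)=K^j\kappa(r),\qquad Y(x,r_j;c_j)\le2^{-j}Y(x,r;c),\qquad|c_j-c|^2\le CY(x,r;c).
\]
Given $t\le r$, let $j$ be the last index with $r_j\ge t$, and put $c(t):=c_j$. Whether or not the iteration stops, $\kappa(t)\le K'\kappa(r_j)$. Define $\alpha$ by $K^{2\alpha}=2$. Then \eqref{eq:A2} gives
\begin{equation}\label{eq:decay}
Y(x,t;c(t))\le C\omega_r(t)^2\,Y(x,r;c).
\end{equation}
Letting $t\to0$ in \eqref{eq:A1}, we find that at Lebesgue points
\begin{equation}\label{eq:point}
|m(x)-c|^2\le CY(x,r;c).
\end{equation}
This is the first estimate in \eqref{eq:reg}, and it implies the second when $|x-y|\ge r$. If $t=|x-y|<r$, then $Y(y,t;c(t))\le CY(x,t;c(t))$. Applying \eqref{eq:point} at both points, with $(t,c(t))$ in place of $(r,c)$, proves the second estimate. If $\kappa(0+)=\infty$, continuity follows.

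\medskip\noindent\textsc{Step 2. Continuity when $\kappa(0+)<\infty$.}
Now $J,D\in L^1$ and $\kappa(0+)\le2\Lambda\|J\|_1$. The molecular field
\[
H(x):=\int_\Omega\big[4J(x-y)m(y)-2m(y)\times D(x-y)\big]\de y
\]
is uniformly continuous. The Euler--Lagrange equation reads $H=\nabla W(m)+(H\cdot m)m$ almost everywhere, where $\nabla W$ is the tangential gradient. By \eqref{eq:A1} and \eqref{eq:decay}, we have $G(m)+b\le C\delta_*\|J\|_1$ almost everywhere in $B_r(x_0)$. Thus, for small $\delta_*$,
\[
H\cdot m\ge4\|J\|_1-2G(m)-4b-2\sqrt{b\|J\|_1}\ge2\|J\|_1 .
\]
For unit vectors $p,q$ one has $(\lambda p-\mu q)\cdot(p-q)=\frac12(\lambda+\mu)|p-q|^2$. Consequently,
\[
(H(x)-H(y))\cdot(m(x)-m(y))\ge(2\|J\|_1-Cb)\,|m(x)-m(y)|^2 .
\]
It follows that
\begin{equation}\label{eq:Hcont}
|m(x)-m(y)|\le\frac{|H(x)-H(y)|}{\|J\|_1}
\end{equation}
for almost all $x,y\in B_r(x_0)$, and $m$ is continuous there.
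\end{proof}

\section{Bloch points (proof of Theorem~\ref{thm:bloch})}\label{sec:bloch}

We use the following Liouville theorem of Almgren and Lieb \cite{AL}, which rests on \cite{BCL}: \emph{a map in $H^1_{\rm loc}(\R^3;\Sp)$ that minimizes the Dirichlet energy in every ball is either constant or a round hedgehog.} Adding a dummy variable shows that such a map on $\R^2$ is constant.

By a \emph{model map} we mean a constant unit vector or, if $n=3$, a hedgehog. For a constant model map, any ball ``around its center'' is understood to be empty.

\begin{lemma}\label{lem:D}
Let $J_j$ satisfy \textup{(K)} with a fixed $\Lambda$ and with $\kappa_j(1)=1$. Let $m_j$ be minimizing in $B_{R_j}$ for the data $J_j,D_j,W_j,\Omega_j$. Suppose that $R_j\to\infty$, $b_j\to0$, and $\int_{|z|>t}J_j\to0$ for every $t>0$.

Then a subsequence converges in $L^2_{\rm loc}$ to a model map $\phi$, which is constant or round if the $J_j$ are radial. On every compact set avoiding the center of $\phi$, the maps $m_j$ are eventually continuous, converge uniformly, and satisfy $|m_j(x)-m_j(y)|\le C\kappa_j(|x-y|)^{-\alpha}$ with $C$ independent of $j$.
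\end{lemma}

\begin{proof}
\textsc{Step 1. Compactness.}
Along a subsequence, $\int_{B_1}z\otimes z\,J_j\to A$ with $\operatorname{tr}A\le1$. Then $\psi_j(\xi)\to\frac12A\xi\cdot\xi$, so (K) gives $A\ge2/\Lambda$. Since $\psi_j(\xi)\le2\kappa_j(1/|\xi|)$,
\begin{equation}\label{eq:kj}
\liminf_j\kappa_j(t)\ge\frac1{2\Lambda t^2},\qquad\kappa_j(t)\le t^{-2}\qquad(0<t\le1).
\end{equation}
Apply Lemma~\ref{lem:A} with $u=m_j$. It shows that $G_j(m_j)$ is bounded in $L^1_{\rm loc}$, and that $\|\tau_zm_j-m_j\|^2_{L^2(B_R)}\le C_R/\kappa_j(|z|)$ for $|z|\le1\le R$. By \eqref{eq:kj} and the Riesz--Kolmogorov criterion, a subsequence converges in $L^2_{\rm loc}$ to an $\Sp$-valued map $\phi$.

Write $G_0(v):=\sum_kA\nabla v^k\cdot\nabla v^k$. We argue as in \cite{Po2}. For a mollifier $\eta$, Jensen's inequality gives $G_j(\eta*m_j)\le\eta*G_j(m_j)$. By Taylor's formula the left side converges locally uniformly to $G_0(\eta*\phi)$. Hence $\phi\in H^1_{\rm loc}$, and for every ball $B$,
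\begin{equation}\label{eq:lsc}
\int_BG_0(\phi)\le\liminf_j\int_BG_j(m_j).
\end{equation}
For a fixed bounded $v\in H^1_{\rm loc}$, integration along segments gives $\limsup_j\int_BG_j(v)\le\int_BG_0(v)$.

\medskip\noindent\textsc{Step 2. Minimality of the limit.}
Let $v\in H^1_{\rm loc}(\R^n;\Sp)$ equal $\phi$ outside $B_R$. Divide $B_{R+1}\setminus B_R$ into $N$ shells of equal width. Along a subsequence, one of them, $S=B_{t+1/N}\setminus B_t$, satisfies
\[
\int_S\big(G_j(m_j)+G_j(v)\big)\le C/N,
\]
with $C$ independent of $N$. Let $\chi$ be a cutoff between $B_t$ and $B_{t+1/N}$, and put $v_j:=\chi v+(1-\chi)m_j$. Then
\[
\int_SG_j(v_j)\le\frac CN+CN^2\int_S|\phi-m_j|^2=\frac CN+o(1).
\]
Project $v_j$ by \eqref{eq:proj}, applied with this set $S$. The resulting map $\tilde v_j$ equals $v$ in $B_t$ and $m_j$ outside $B_{t+1/N}$. Pairs with one point in each of these two regions are at distance at least $1/N$, and contribute $o(1)$. Hence
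\[
\F_j(\tilde v_j;B_{t+1/N})\le\int_{B_t}G_0(v)+\frac CN+o(1).
\]
By \eqref{eq:almost} and \eqref{eq:lsc}, $\int_{B_R}(G_0(\phi)-G_0(v))\le C/N$. Letting $N\to\infty$, we see that $\phi(A^{1/2}\,\cdot)$ minimizes the Dirichlet energy in every ball. The Liouville theorem shows that $\phi$ is a model map. For radial kernels, $A$ is a multiple of the identity.

\medskip\noindent\textsc{Step 3. Uniform convergence.}
Let $x$ range over a compact set avoiding the center, and let $r<t$ be small. Split the integral in \eqref{eq:Y} at $t$. Using \eqref{eq:kj} and the smoothness of $\phi$, we find
\[
\limsup_j\,\sup_xY_j(x,r;\phi(x))\le Ct^2+Cr^2/t^2 .
\]
This can be made arbitrarily small, and Theorem~\ref{thm:reg} gives the remaining assertions.
\end{proof}

Rescaling space by $r$ and dividing the energy by $r^n\kappa(r)$ preserves (K), normalizes $\kappa(1)$ to one, and replaces $b$ by $b/\kappa(r)$. Arguing by contradiction with $\delta\to0$, we obtain the following from Lemma~\ref{lem:D}.

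\begin{lemma}\label{lem:E}
For every $\vartheta\in(0,1)$ there is $\delta=\delta(\vartheta,\Lambda)\in(0,1)$ with the following property. Let $m$ be minimizing in $B_{r/\delta}(\bar x)$, and suppose that
\begin{equation}\label{eq:local}
b\le\delta\kappa(r),\qquad\int_{|z|>\delta r}J\le\delta\kappa(r).
\end{equation}
Then there is a model map $\phi$, with center $a$, such that on $B_r(\bar x)\setminus B_{\vartheta r}(a)$ the map $m$ is continuous and satisfies
\[
|m-\phi|\le\vartheta,\qquad|m(x)-m(y)|\le\delta^{-1}\omega_r(|x-y|).
\]
If $J$ is radial, $\phi$ is constant or round.
\end{lemma}

The degree now lets us follow a defect through all scales, without a monotonicity formula.

\begin{proposition}\label{prop:main}
For every $\theta\in(0,1)$ there are $\delta,C>0$, depending only on $\theta$ and $\Lambda$, with the following property. Let $0\le\ell<r_*$, let $m$ be minimizing in $B_{64r_*/\delta}(x_0)$, and let \eqref{eq:local} hold for $\ell<r\le32r_*$. Then one of the alternatives of Theorem~\ref{thm:bloch} holds, with $\ell$ in place of $\ell_\ep$.
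\end{proposition}

\begin{proof}
Fix $\vartheta\le1/128$, take $\delta$ from Lemma~\ref{lem:E}, and put $r_k:=2^{5-k}r_*$. Apply the lemma at $(x_0,r_0)$. If the model map is constant, or if its center $a_0$ satisfies $|a_0-x_0|\ge2r_*$, then alternative (i) holds.

Otherwise we construct hedgehogs $\phi_k$ with centers $a_k$, for as long as $r_k>\ell$. They will satisfy $|a_k-a_{k-1}|\le3\vartheta r_k$ for $k\ge1$, and the conclusions of Lemma~\ref{lem:E} at scale $r_k$ will hold on
\[
S_k:=\{\vartheta r_k\le|x-a_k|<r_k/2\}.
\]
We already have $\phi_0$. Given $\phi_k$, the map $m$ has degree $\pm1$ on $\partial B_{\vartheta r_k}(a_k)$. Apply Lemma~\ref{lem:E} at $(a_k,r_{k+1})$. If the new model map were constant, or if its center satisfied $|a_{k+1}-a_k|>3\vartheta r_{k+1}$, then $m$ would be continuous on $\overline{B_{\vartheta r_k}(a_k)}$. This contradicts the degree, and the induction is complete.

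Let $a$ be the last of the $a_k$, or their limit if $\ell=0$. Then $|a-a_k|\le3\vartheta r_k$, and in particular $|a-x_0|<3r_*$. Given $r\in(\ell,2r_*]$, choose $k$ with $r_k/32<r\le r_k/16$. The shell $\{r\le|x-a|\le2r\}$ lies in $S_k$. Moving the center of $\phi_k$ to $a$ changes $\phi_k$ there by at most $C(\Lambda)\vartheta$. For $\vartheta$ small in terms of $\theta$, this is alternative (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bloch}]
Take $\delta$ from Proposition~\ref{prop:main}. Let $\ell_\ep$ be the least number such that $\int_{|z|>\delta\ell_\ep}\rho_\ep\le\delta^3/2$. By (H1), $\ell_\ep\to0$, and for rescaled kernels $\ell_\ep$ is proportional to $\ep$. For $r>\ell_\ep$, \eqref{eq:kappaeps} gives
\[
\kappa_\ep(r)\ge\frac1{2r^2},\qquad\int_{|z|>\delta r}J_\ep\le\frac{\delta}{2r^2}.
\]
Moreover $b\le C_0^2+\|W\|_{C^2}+R^{-2}$. Thus the proposition applies if we first fix $r_*$ small and then take $\ep$ small.

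For the last family in the statement, $J_\ep$ is a multiple of $|z|^{-n-2s}\chi_{B_1}$ with $2s=2-\ep$. A direct computation gives
\begin{equation}\label{eq:fracratio}
\frac1{\kappa(r)}\int_{|z|>\delta r}J\le\frac{1-s}{s\,\delta^2}\qquad\text{for all }0<r\le1 .
\end{equation}
Hence $\ell=0$ is admissible for small $\ep$.
\end{proof}

\section{Fractional tangent maps (proof of Theorem~\ref{thm:frac})}\label{sec:frac}

\noindent\textsc{Step 1. Reduction to a rigidity statement.}
Here $b=0$, and \eqref{eq:fracratio} holds for all $r$. Given $\theta$, Proposition~\ref{prop:main} therefore applies with $\ell=0$ once $s$ is close to one. In particular the singular points are isolated. Any tangent map $u$ at a singular point is continuous off the origin, and is within $\theta$ of an orthogonal map on $\Sp$.

We use two facts from \cite[Theorem~1.2 and Section~7]{MPS}. Tangent maps of minimizers are $0$-homogeneous stationary weakly $s$-harmonic maps. Such maps are smooth on every open set where they are continuous. Normalize $J$ so that $L=(-\Delta)^s$. Then $u$ is smooth off the origin and solves
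\begin{equation}\label{eq:sharm}
Lu=\tfrac12G(u)\,u .
\end{equation}

If the theorem were false, there would be $s_j\to1$ and such solutions $u_j$, none of the form $Ox/|x|$, whose uniform distance on $\Sp$ from the orthogonal maps tends to zero. Let $\iota(x):=x/|x|$. Compose $u_j$ with an orthogonal matrix so as to minimize its distance from $\iota$ in $L^2(\Sp)$. Then $w^j:=u_j-\iota$ is nonzero, tends to zero uniformly, and is orthogonal to all fields $\omega\times x$ with $\omega\in\R^3$. Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sp)$, and we drop the index $j$.

On $0$-homogeneous functions restricted to $\Sp$, the operator $L$ multiplies spherical harmonics of degree $k$ by
\[
\lambda_0=0,\qquad\lambda_k=4^s\,\frac{\Gamma(\frac k2+s)\,\Gamma(\frac{k+3}2)}{\Gamma(\frac k2)\,\Gamma(\frac{k+3}2-s)}\quad(k\ge1).
\]
This follows from Bochner's relation and the formula for $(-\Delta)^s$ on powers of $|x|$; see \cite{DKK}. We have $\lambda_k\asymp k^{2s}$ uniformly for $s\in[\frac12,1]$, and $\lambda_k=k(k+1)$ at $s=1$.

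\medskip\noindent\textsc{Step 2. The limiting direction.}
Both $u$ and $\iota$ solve \eqref{eq:sharm}, and $G(\iota)=2\lambda_1$ on $\Sp$. Since $w\cdot u=-w\cdot\iota=\frac12|w|^2$,
\[
w\cdot Lw=\tfrac14\big(G(u)+2\lambda_1\big)|w|^2\qquad\text{on }\Sp .
\]
Use $G(u)\le(1+t)G(\iota)+(1+t^{-1})G(w)$ with $t=\|w\|_\infty$. Since $G(w)=2w\cdot Lw-L|w|^2$, we also have $\int_{\Sp}G(w)=2\langle w,Lw\rangle$. It follows that
\begin{equation}\label{eq:wbound}
\langle w,Lw\rangle\le(2+o(1))\|w\|^2 .
\end{equation}
Thus $w/\|w\|$ converges in $L^2$, along a subsequence, to a tangent field $V$ with $\|V\|=1$ and $\int_{\Sp}|\nabla V|^2\le2$.

For tangent fields, the Dirichlet integral of the three components is the quadratic form of the Hodge Laplacian. Its lowest eigenvalue is $2$, with eigenfields $X_e+\omega\times x$, where $X_e:=e-(e\cdot x)x$. By our normalization, $V=X_e$ for some $e\ne0$.

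\medskip\noindent\textsc{Step 3. A balancing identity.}
It remains to exclude these conformal directions. Since $Lu$ is parallel to $u$, we have $\langle Lu,\partial_{X_e}u\rangle=0$.

Let $Z$ be a spherical harmonic of degree $k$, and write $(e\cdot x)Z=Z^++Z^-$ with $Z^\pm$ of degree $k\pm1$. The product rule for the Laplace--Beltrami operator gives $\partial_{X_e}Z=-kZ^++(k+1)Z^-$. Denoting by $u_k$ the component of degree $k$, we obtain
\begin{equation}\label{eq:balance}
\sum_{k\ge1}c_k\langle(e\cdot x)u_k,u_{k+1}\rangle=0,\qquad c_k:=(k+2)\lambda_k-k\lambda_{k+1}.
\end{equation}
The ratio $q_k(s):=k\lambda_{k+1}/((k+2)\lambda_k)$ equals one at $s=1$. With $\Psi=\Gamma'/\Gamma$,
\[
\partial_s\log q_k=\Psi\big(\tfrac{k+1}2+s\big)-\Psi\big(\tfrac k2+s\big)+\Psi\big(\tfrac{k+4}2-s\big)-\Psi\big(\tfrac{k+3}2-s\big)\asymp\frac1k
\]
uniformly for $k\ge1$ and $s\in[\frac12,1]$. Hence $c_k\asymp(1-s)\lambda_k$.

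Insert $u=\iota+w$ in \eqref{eq:balance} and divide by $c_1>0$. By \eqref{eq:wbound},
\[
|\langle(e\cdot x)x,w_2\rangle|\le C\sum_k\lambda_k\|w_k\|^2\le C\|w\|^2 .
\]
Dividing by $\|w\|$ and passing to the limit gives $\langle(e\cdot x)x,V_2\rangle=0$. But $V_2=\frac13e-(e\cdot x)x$, so this product equals $-\|V_2\|^2\neq0$. This contradiction proves the theorem. \qed

\section{Skyrmions (proof of Theorem~\ref{thm:sk})}\label{sec:sk}

\noindent\textsc{Step 1. Properties of the energy.}
Write $u(x)\times u(y)=(u(x)-u(y))\times u(y)$. By (H2) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:coerc}
\E_\ep(m)\ge\int\Big(G_\ep(u)-C_0|u|\sqrt{G_\ep(u)}+h|u|^2\Big)\ge\frac12\int\big(G_\ep(u)+h|u|^2\big),
\end{equation}
and the second inequality holds pointwise between the integrands.

By Plancherel's theorem, $\E_\ep$ is a quadratic form in $u$ with a nonnegative Hermitian symbol. The symbol is built from $2\psi_\ep(\xi)$, $\int D_\ep(z)\sin(\xi\cdot z)\de z$ and $h$. It is bounded by $C(1+|\xi|^2)$ and converges locally uniformly to the symbol of $\E_0$. Three facts follow: $\E_\ep$ is weakly lower semicontinuous in $L^2$; $\E_\ep(m)\to\E_0(m)$ if $u\in H^1$; and $\E_0(m)\le\liminf\E_\ep(m_\ep)$ whenever $u_\ep\rightharpoonup u$ in $L^2$.

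We recall from \cite{Me} why $E_*<4\pi$. Let $f(r)=2\arctan(1/r)$ for $r\le N$, and interpolate linearly to zero on $[N,2N]$. Consider the map $\operatorname{sgn}(\gamma)\sin f\,e_\varphi+\cos f\,e_3$, where $e_\varphi$ is the angular unit vector. Its antisymmetric energy is $2\pi|\gamma|\int(\sin f\cos f-f)\de r\le-c$. After dilation by $t$, its total energy is at most
\[
4\pi+CN^{-2}-ct+Ct^2\log N .
\]
This is less than $4\pi$ for $t=c/(2C\log N)$ and $N$ large.

\medskip\noindent\textsc{Step 2. A degree below the energy $4\pi$.}
Let $\eta(x):=\pi^{-1}(1+|x|^2)^{-2}$ and $\eta_r:=r^{-2}\eta(\cdot/r)$.

\smallskip\noindent\emph{Claim.} For every $\lambda<4\pi$ there are $c_\lambda,r_\lambda>0$ such that, for each $r'\in(0,r_\lambda)$ and all sufficiently small $\ep$,
\begin{equation}\label{eq:claim}
\E_\ep(m)\le\lambda\quad\Longrightarrow\quad|\eta_r*m|\ge c_\lambda\ \text{ on }\R^2\text{ for all }r\in[r',r_\lambda].
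\end{equation}

Suppose not. After translations, we find $r_j\to0$, $\ep_j\to0$ and maps $m_j$ with $\E_{\ep_j}(m_j)\le\lambda$ and $\eta_{r_j}*m_j(0)\to0$. Since $\ep_j$ is chosen after the lower bound $r'$ on $r_j$, we can also arrange that the kernels $r_j^2\rho_{\ep_j}(r_j\,\cdot)$ satisfy (H1).

The symmetric exchange energy is invariant under this rescaling, and it is bounded by \eqref{eq:coerc}. By Ponce's compactness theorem for radial kernels \cite[Theorem~1.2]{Po1}, a subsequence of $m_j(r_j\,\cdot)$ converges in $L^2_{\rm loc}$ to some $v\in H^1_{\rm loc}(\R^2;\Sp)$. It satisfies $\int\eta v=0$. Restricting the first integral in \eqref{eq:coerc} to $B_{Nr_j}$ gives
\[
\lambda\ge\int_{B_{Nr_j}}G_{\ep_j}(m_j)-CNr_j .
\]
The argument for \eqref{eq:lsc}, followed by $N\to\infty$, yields $\frac12\int_{\R^2}|\nabla v|^2\le\lambda$.

Under stereographic projection, $4\pi\eta\de x$ is the area element of $\Sp$, and the Dirichlet integral is unchanged. Thus $v$ becomes an $H^1$ map on $\Sp$ of unit length and zero mean. Poincar\'e's inequality on $\Sp$ gives $\int|\nabla v|^2\ge8\pi$. This contradicts $\lambda<4\pi$ and proves the claim.

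\smallskip
If $m-e_3\in L^2$, then $M=\eta_r*m$ tends to $e_3$ at infinity. When $M$ does not vanish, we set $\Deg_rm:=\deg(M/|M|)$. In the situation of \eqref{eq:claim}, this integer is independent of $r\in[r',r_\lambda]$. It is also unchanged by perturbations of $m$ of $L^2$ norm less than $c_\lambda/\|\eta_r\|_{L^2}$.

\medskip\noindent\textsc{Step 3. Nonzero degree survives weak limits.}
Fix $r$. Suppose that the maps $m_j$ are $\Sp$-valued, $m_j-e_3$ is bounded in $L^2$, $|\eta_r*m_j|\ge c>0$, and $\Deg_rm_j\ne0$. We show that, after translations, a subsequence converges weakly-$*$ to a map $m$ with $\Deg_rm\ne0$.

The maps $M_j:=\eta_r*m_j$ are uniformly Lipschitz, and $M_j-e_3$ is bounded in $L^2$. Hence $\{|M_j-e_3|\ge\frac12\}$ is covered by a bounded number of unit discs. Along a subsequence, these can be grouped into finitely many discs of a fixed radius whose mutual distances diverge. The degree is the sum, over these discs, of the local degrees of $M_j/|M_j|$ at $-e_3$. Translate a disc with nonzero local degree to the origin. Along a further subsequence, $m_j$ converges weakly-$*$ to some $m$, and $M_j\to\eta_r*m$ locally uniformly. The limit has nonzero local degree in that disc and stays within $\frac12$ of $e_3$ outside it. So $\Deg_rm\neq0$.

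\medskip\noindent\textsc{Step 4. Existence, stability and the barrier.}
Fix $\lambda_0\in(E_*,4\pi)$ and put $r_0:=r_{\lambda_0}$. For small $\ep$, we minimize $\E_\ep$ over
\[
\mathcal A_\ep:=\{m:\R^2\to\Sp\ :\ \E_\ep(m)\le\lambda_0,\ \Deg_{r_0}m\ne0\}.
\]
Let $\phi$ be admissible for $E_*$, with $\E_0(\phi)<\lambda_0$. It is uniformly continuous, so $\Deg_r\phi=\deg\phi$ for small $r$. By \eqref{eq:claim}, $\phi\in\mathcal A_\ep$ for small $\ep$. Therefore
\begin{equation}\label{eq:upper}
\limsup_{\ep\to0}\,\inf_{\mathcal A_\ep}\E_\ep\le E_*<\lambda_0 .
\end{equation}

Take a minimizing sequence $(m_j)$, and let $m$ be the limit given by Step~3. By lower semicontinuity, $m$ is a minimizer provided that $|m|=1$. If $J_\ep\notin L^1$, this follows from the local compactness in Case~1 of Section~\ref{sec:ex}.

If $J_\ep\in L^1$, let $\mu$ be a Young measure generated by a subsequence, and suppose that it is not Dirac almost everywhere. Take $S$, $\sigma$ and $w$ as in \eqref{eq:split}. Modify $m_j$ on $S$ to obtain $\Sp$-valued sequences $m_j^\pm$ that generate $\mu\pm\sigma$. Then
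\[
\E_\ep(m_j^+)+\E_\ep(m_j^-)-2\E_\ep(m_j)\longrightarrow2\mathcal Q(w)<0 .
\]
The sign is strict because $J_\ep>0$ near the origin. If $S$ is small, the modification preserves $\Deg_{r_0}$. This produces an element of $\mathcal A_\ep$ with energy below the infimum, a contradiction. Hence $|m|=1$.

Call the minimizer $m_\ep$. Property (i) holds with $d=c_{\lambda_0}/\|\eta_{r_0}\|_{L^2}$, since a competitor of lower energy within this distance would lie in $\mathcal A_\ep$. For (ii), put $r:=\min\{r_\lambda,r_0\}$. For small $\ep$ we have $\Deg_rm_\ep\ne0=\Deg_re_3$, whereas $\Deg_r$ is constant along $L^2$-continuous paths in $\{\E_\ep\le\lambda\}$.

\medskip\noindent\textsc{Step 5. Continuity, degree and convergence.}
By (i), $m_\ep$ is minimizing in all discs of a fixed radius. Theorem~\ref{thm:bloch} with $n=2$, together with \eqref{eq:kappaeps}, shows that $m_\ep$ is continuous and that, for small $t$,
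\begin{equation}\label{eq:equi}
\limsup_{\ep\to0}\sup_{|x-y|\le t}|m_\ep(x)-m_\ep(y)|\le Ct^{2\alpha}.
\end{equation}
Each $m_\ep$ is uniformly continuous; for integrable kernels this follows from \eqref{eq:Hcont}. Hence $m_\ep\to e_3$ at infinity.

Given $\vartheta\in(0,1)$, by \eqref{eq:equi} we can fix $r\le r_0$ such that $M_\ep:=\eta_r*m_\ep$ satisfies $|M_\ep-m_\ep|\le\vartheta$ for all small $\ep$. Thus $\deg m_\ep=\Deg_rm_\ep\ne0$.

Normalize $\hat\eta(0)=1$. Then $|\hat\eta|\le1$, and $|\xi|\hat\eta(r\xi)\to0$ as $|\xi|\to\infty$. Since $2\psi_\ep\to\frac12|\xi|^2$ locally uniformly, we get $\frac12|\xi|^2|\hat\eta(r\xi)|^2\le2\psi_\ep(\xi)+o(1)$ uniformly in $\xi$. The topological lower bound for the Dirichlet energy and \eqref{eq:coerc} now give
\[
4\pi|\deg m_\ep|\le\frac1{2(1-\vartheta)^2}\int|\nabla M_\ep|^2\le\frac{\F_\ep(m_\ep)+o(1)}{(1-\vartheta)^2}\le\frac{2\lambda_0+o(1)}{(1-\vartheta)^2}.
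\]
For small $\vartheta$ and $\ep$ the right side is less than $8\pi$. So $|\deg m_\ep|=1$.

Finally, apply Step~3 with this $r$ along any sequence $\ep\to0$. By \eqref{eq:equi}, a translated subsequence converges locally uniformly to a uniformly continuous map $m_0:\R^2\to\Sp$ with $m_0-e_3\in L^2$ and $\deg m_0=\Deg_rm_0\ne0$. By Step~1, $m_0-e_3\in H^1$, so $m_0$ is admissible for $E_*$. Step~1 and \eqref{eq:upper} give
\[
E_*\le\E_0(m_0)\le\liminf_{\ep\to0}\E_\ep(m_\ep)\le\limsup_{\ep\to0}\E_\ep(m_\ep)\le E_*
\]
along this subsequence. This proves (iii). \qed

\begin{thebibliography}{99}
\bibitem{AL} F.~J. Almgren and E.~H. Lieb, Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds, \emph{Ann. of Math.} 128 (1988), 483--530.
\bibitem{BC} M.~Badran and G.~Cozzi, Uniform small energy regularity for fractional geometric problems, arXiv:2605.06128.
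\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.
\bibitem{BCL} H.~Brezis, J.-M. Coron and E.~H. Lieb, Harmonic maps with defects, \emph{Comm. Math. Phys.} 107 (1986), 649--705.
\bibitem{BN} H.~Brezis and L.~Nirenberg, Degree theory and BMO, I, \emph{Selecta Math.} 1 (1995), 197--263.
\bibitem{CT} G.~Canevari and J.~M. Taylor, H\"older regularity and convergence for a non-local model of nematic liquid crystals in the large-domain limit, arXiv:2101.10288.
\bibitem{DDG} E.~Davoli, G.~Di Fratta and R.~Giorgio, A Bourgain--Brezis--Mironescu formula accounting for nonlocal antisymmetric exchange interactions, arXiv:2401.10104.
\bibitem{DGL} G.~Di Fratta, R.~Giorgio and L.~Lombardini, Nonlocal micromagnetics: compactness criteria, existence of minimizers, and Brown's fundamental theorem, arXiv:2502.05532.
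\bibitem{DKK} B.~Dyda, A.~Kuznetsov and M.~Kwa\'snicki, Fractional Laplace operator and Meijer G-function, \emph{Constr. Approx.} 45 (2017), 427--448.
\bibitem{GG} M.~Giaquinta and E.~Giusti, On the regularity of the minima of variational integrals, \emph{Acta Math.} 148 (1982), 31--46.
\bibitem{HKL} R.~Hardt, D.~Kinderlehrer and F.-H. Lin, Stable defects of minimizers of constrained variational principles, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 297--322.
\bibitem{He} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris} 270 (1970), A1645--A1648.
\bibitem{JKW} S.~Jarohs, M.~Kassmann and T.~Weth, Continuity of solutions to equations with weakly singular nonlocal operators, arXiv:2311.15337.
\bibitem{KM} M.~Kassmann and A.~Mimica, Intrinsic scaling properties for nonlocal operators, \emph{J. Eur. Math. Soc.} 19 (2017), 983--1011.
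\bibitem{KNS} K.~Kim, S.~Nowak and Y.~Sire, Fine regularity of fractional harmonic maps and applications, arXiv:2602.15715.
\bibitem{Me} C.~Melcher, Chiral skyrmions in the plane, \emph{Proc. R. Soc. A} 470 (2014), 20140394.
\bibitem{MP} V.~Millot and M.~Pegon, Minimizing $1/2$-harmonic maps into spheres, arXiv:1901.05790.
\bibitem{MPS} V.~Millot, M.~Pegon and A.~Schikorra, Partial regularity for fractional harmonic maps into spheres, \emph{Arch. Ration. Mech. Anal.} 242 (2021), 747--825; arXiv:1909.11466.
\bibitem{Po1} A.~C. Ponce, An estimate in the spirit of Poincar\'e's inequality, \emph{J. Eur. Math. Soc.} 6 (2004), 1--15.
\bibitem{Po2} A.~C. Ponce, A new approach to Sobolev spaces and connections to $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} 19 (2004), 229--255.
\bibitem{SU} R.~Schoen and K.~Uhlenbeck, A regularity theory for harmonic maps, \emph{J. Differential Geom.} 17 (1982), 307--335.
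\end{thebibliography}

\end{document}
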